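\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
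\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tr}{Tr}

\title{Prescribed splash and splat singularities\\ for the free boundary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth bounded domain in $\R^d$, $d\ge2$, carries a smooth initial velocity for which the free boundary incompressible Navier--Stokes equations without surface tension form a splat singularity. More generally, the set along which the interface first touches itself can be made a scaled copy of any nonempty compact subset of a hyperplane. With surface tension we determine all splash shapes: a self-touching domain is reached by a smooth solution if and only if its boundary is real analytic. In particular, surface tension rules out splats.
\end{abstract}

\section{Introduction}

In this paper we study the ways in which a viscous drop can hit itself. Without surface tension, any smooth drop can be set in motion so that its first contact with itself occurs along a set of prescribed shape, such as an arc or a Cantor set. With surface tension, we find exactly which self-touching shapes occur.

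Inviscid water waves can touch themselves at a point (a splash) or along a piece of the interface (a splat). Both facts are proved by solving backwards from the singular configuration \cite{CCFGG13,CS14}, which viscosity forbids. Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG19} nevertheless obtained a viscous splash in the plane by a stability argument. Coutand and Shkoller \cite{CS19} treated $d=2,3$, and Giga and Gu \cite{GG} added surface tension. In these works the drop starts close to self-intersection, and its final shape is only known to be near a given one. This does not determine the contact set, since an arbitrarily small perturbation turns a splat into a contact at one point.

We begin with the equations. The fluid fills a bounded domain $\Omega(t)\subset\R^d$, $d\ge2$, whose boundary has outer normal $n$, normal velocity $V$ and mean curvature $H=\dv_{\pa\Omega(t)}n$. With $\Def u=\nabla u+(\nabla u)^*$,
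\begin{equation}\label{NS}
\begin{aligned}
\pa_tu+(u\cdot\nabla)u-\Delta u+\nabla p=0,\qquad \dv u&=0&&\text{in }\Omega(t),\\
(\Def u-p)n=-\sigma Hn,\qquad V&=u\cdot n&&\text{on }\pa\Omega(t).
\end{aligned}
\end{equation}
Here $\sigma\ge0$ is the surface tension, and there is no external force. As in \cite{CCFGG19,CS19}, the initial velocity must satisfy
\begin{equation}\label{comp}
\dv u_0=0\ \text{ in }\Omega_0,\qquad ((\Def u_0)n)_{\rm tan}=0\ \text{ on }\pa\Omega_0 .
\end{equation}

\begin{defi}\label{def}
Let $M$ be a compact connected smooth $d$-manifold with boundary $\Gamma$.
\begin{enumerate}
\item A \emph{splash domain} is a smooth immersion $\iota:M\to\R^d$ that is injective on $M\setminus\Gamma$ but not on $M$. Its \emph{contact set} consists of the points with more than one preimage.
\item It is a \emph{splat} if the preimage of the contact set has interior in $\Gamma$. It is \emph{real analytic} if every point of $\Gamma$ has a neighborhood in $\Gamma$ whose image is a real analytic hypersurface.
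\item A solution of \eqref{NS} \emph{ends in $\iota$ at time $T$} if there is a smooth family of immersions $Y(t)$, $0<t\le T$, such that $Y(T)=\iota$, $Y(t)$ is a diffeomorphism onto $\overline{\Omega(t)}$ for $t<T$, and $u\circ Y$, $p\circ Y$ are smooth on $M\times(0,T]$.
\end{enumerate}
\end{defi}

Our main results are the following.

\begin{thm}\label{main}
Let $\sigma=0$. Let $\Omega_0\subset\R^d$ be any bounded domain with smooth boundary, and let $K\subset\R^{d-1}$ be any nonempty compact set. For every sufficiently small $T>0$, and then every sufficiently small $\delta>0$, there is $u_0\in C^\infty(\overline{\Omega_0})$ satisfying \eqref{comp} with the following property. The data $(\Omega_0,u_0)$ launch a solution of \eqref{NS} that ends at time $T$ in a splash domain whose contact set is congruent to $\delta K\times\{0\}$.
\end{thm}

This is a strong solution on all of $[0,T]$: its Lagrangian velocity is continuous and lies in $H^1_tL^2\cap L^2_t(H^2\cap W^{1,\infty})$. When $K$ is a point we recover the existence of a splash \cite{CCFGG19,CS19}. When $K$ has two points we get a simultaneous double splash, a possibility raised in the introduction of \cite{CCFGG19}. When $K$ is a ball we get a splat, even if the drop is initially round.

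\begin{thm}\label{tension}
Let $\sigma>0$. Some solution of \eqref{NS} ends in a given splash domain if and only if that splash domain is real analytic.
\end{thm}

For example, the map $z\mapsto e^z$ on the disc $|z|\le\pi$ is reached exactly.

\begin{cor}\label{nosplat}
If $\sigma>0$, no solution ends in a splat. If also $d=2$, the contact set is finite.
\end{cor}

So the hypothesis $\sigma=0$ in Theorem \ref{main} cannot be removed. For inviscid waves, by contrast, splats survive surface tension \cite{CCFGG12}.

Let us describe the proof of Theorem \ref{main}. Let the fluid slide along two disjoint straight tubes in $\Omega_0$ whose axes cross outside $\Omega_0$. This is an exact Euler flow with zero pressure. It pushes out two fingers, and we may shape their tips freely. When the flow is fast, a viscous solution stays close to it. By tuning finitely many parameters we make the viscous fingers meet with contact of high finite order. A prescribed contact set is then a small perturbation away, but it imposes infinitely many conditions. To meet them, we show that the final interface is a Fredholm function of a suitable family of initial velocities. The finitely many obstructions can be moved away from the contact.

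For Theorem \ref{tension} we solve for the velocity forwards in time and for the interface backwards. We use analytic norms whose radius grows with time. The growth is fast enough to absorb the curvature term and slow enough to be absorbed by viscosity.

We do not prescribe the initial domain and the \emph{entire} final domain at once, and we have no lower bound for the admissible $\delta$. Whether every drop can be sent to every isotopic splash domain of the same volume, when $\sigma=0$, is left open.

Sections \ref{s:eq}--\ref{s:lin} set up the equations, the spaces and the linear theory. Section \ref{s:fix} builds viscous solutions near pressureless flows, Section \ref{s:dep} proves the Fredholm property, and Section \ref{s:choice} completes the proof of Theorem \ref{main}. Section \ref{s:ten} treats surface tension and is independent of Sections \ref{s:fix}--\ref{s:choice}. The linear estimates are proved in the Appendix.

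We end with some related work and the origin of our tools. Local existence for \eqref{NS} goes back to Solonnikov \cite{Sol} and Beale \cite{Beale}. Splashes are also known for viscoelastic fluids \cite{DMS} and viscous MHD \cite{HY}, whereas a second fluid can prevent them \cite{FIL}. Analyticity was used to exclude splats for the one-phase Muskat problem in \cite{CP}. Working on an immersed flat manifold follows \cite{CS14,GG}. Flows in disjoint straight tubes are the Mikado flows of \cite{DS}. Conormal spaces are used for the inviscid limit of \eqref{NS} in \cite{MR}, under a Taylor sign condition that fails here. The gain of regularity for the displacement in Section \ref{s:dep} is akin to the $L^1$-in-time estimates of \cite{DHMT}. Our analytic norms combine ideas of Nelson \cite{Nel} and Foias--Temam \cite{FT}. We repeatedly use the parameter trick of Angenent \cite{Ang}. Pr\"uss and Simonett \cite{PS} used it to prove analyticity of two-phase interfaces with surface tension, and the ``only if'' half of Theorem \ref{tension} adapts their idea.

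\section{Equations: reduction to a fixed domain}\label{s:eq}

Fix a smooth immersion $\iota:M\to\R^d$ and use it as a local coordinate. This defines $\pa_1,\dots,\pa_d$, the measure on $M$ and the outer normal $n$ on $\Gamma$. We write $(\nabla v)_{ij}=\pa_jv^i$. For a family of immersions $X(t)$ put
\[
F=\nabla X,\qquad A=F^{-1},\qquad a=(\det F)A,
\]
and define
\begin{align*}
\cS_X(v,q)&=\Big(-A_{kj}\pa_k(A_{lj}\pa_lv)+A^*\nabla q,\ \ \dv(av),\ \ \big(F^*(\nabla vA+(\nabla vA)^*)A^*n-qn\big)\big|_\Gamma\Big),\\
\cL_X(v,q)&=(v_t,0,0)+\cS_X(v,q),\qquad \cL=\cL_\iota .
\end{align*}
By Piola's identity, $\dv(av)=\Tr(a\nabla v)$. This equals $\pa_t\det F$ when $v=X_t$. In the Lagrangian variables $v=u\circ X$, $q=p\circ X$, system \eqref{NS} becomes
\begin{equation}\label{Lag}
X_t=v,\qquad \cL_X(v,q)=(0,0,-\sigma H_Xn),
\end{equation}
where $H_X$ is the mean curvature of $X|_\Gamma$. This system makes sense whether or not $X(t)$ is injective.

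\begin{lemma}\label{geo}
Let $X,Y$ be $C^1$ immersions of $M$ with positive Jacobian.
\begin{enumerate}
\item[(a)] If $X$ is a $C^1$ limit of embeddings, it is injective on $M\setminus\Gamma$. If $X$ is injective on $M\setminus\Gamma$, two distinct points with the same image lie on $\Gamma$ and have opposite normals.
\item[(b)] If $X=Y$ on $\Gamma$ and $\sup|X-Y|$ is small in terms of $Y$, then $X=Y\circ\Theta$ for a $C^1$ diffeomorphism $\Theta$ of $M$ that fixes $\Gamma$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any other pair of points with the same image, the images of small disjoint neighborhoods have overlapping interiors. The overlap persists under perturbation.

(b) Extend $Y$ to a slightly larger manifold and let $\Theta=Y^{-1}\circ X$ be the branch near the identity. It is an orientation preserving local diffeomorphism, homotopic to the inclusion relative to $\Gamma$. Its degree is $1$ over $M\setminus\Gamma$ and $0$ outside $M$. Hence it is a bijection of $M$.
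\end{proof}

\section{Function spaces and auxiliary lemmas}\label{s:sp}

\subsection{The spaces}

Let $-\Delta r=1$ in $M$ and $r=0$ on $\Gamma$. Then $r>0$ inside, and $\nabla r\ne0$ in a collar $\{r\le r_0\}$. Let $Z_1,\dots,Z_N$ be the vector fields
\[
\pa_ir\,\pa_j-\pa_jr\,\pa_i,\qquad r\,\pa_i .
\]
They generate all smooth fields tangent to $\Gamma$. For a word $\al=(i_1,\dots,i_k)$ put $Z^\al=Z_{i_1}\cdots Z_{i_k}$ and $|\al|=k$. Let $H^j_m$ be the space of $f$ with $Z^\al f\in H^j(M)$ for $|\al|\le m$. Here $H^{-1}=(H^1_0)'$, and $L^2_m=H^0_m$. Time norms are taken on $(0,T)$, $T\le1$. We set
\begin{align*}
\|f\|_\star&=\|f\|_{L^2_m}+\sum_{|\al|\le m}\sup_{s\le r_0}\|Z^\al f\|_{L^2(\{r=s\})},&
\|f\|_{\cA}&=\|f\|_\star+T^{1/4}\|f\|_{H^1_m},\\
\|f\|_{\bA}&=\|f\|_{L^\infty\cA}+T^{1/2}\|f_t\|_{L^2\cA},&
\|w\|_{\bD}&=\|w_t\|_{L^2L^2_m}+T^{-1}\|w\|_{L^2L^2_m},\\
\|b\|_{\bB}&=\|b\|_{L^2H^{m+1/2}(\Gamma)}+\|1_{(0,T)}b\|_{\dot H^{1/4}(\R;H^m(\Gamma))},&
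\|w\|_{\bE}&=\|w\|_{\bD}+\|w\|_{L^2H^2_m}.
\end{align*}
The spaces of solutions and of data have the norms
\begin{align*}
\|(w,\pi)\|_{\bX}&=\|w\|_{\bE}+\|\nabla\pi\|_{L^2L^2_m}+\|\pi\|_{\bB},\\
\|(f,g,b)\|_{\bY}&=\|f\|_{L^2L^2_m}+\|g\|_{L^2H^1_m}+\|g_t\|_{L^2H^{-1}_m}+\|b\|_{\bB}.
\end{align*}
Elements of $\bY$ are required to satisfy $g(0)=0$, and $\bX_0\subset\bX$ is defined by $w(0)=0$. Constants may depend on $m$. They do not depend on $T$, except where $T$ has been fixed.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{prod}
\begin{enumerate}
\item[(a)] Let $m>d$. Then $\|fg\|_B\le C\|f\|_{\bA}\|g\|_B$ for $B=\bA$, $L^2L^2_m$, $L^2\cA$, $\bD$, $\bB$. Elements of $H^1_m$ are continuous, and they multiply $L^2_m$, $H^1_m$ and $H^1$.
\item[(b)] For $m\ge0$,
\[
T^{-\frac12}\|w\|_{L^2H^1_m}+\|w\|_{CH^1_m}+T^{-\frac14}\|\nabla w\|_{L^2\cA}+\|\nabla w\|_{\bB}+T^{-\frac34}\Big\|\int_0^t\nabla w\Big\|_{\bA}\le C\|w\|_{\bE}.
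\]
\item[(c)] For $m\geq 0$ we have $\|1\|_{\bB}\le CT^{1/4}$. If $f$ vanishes at $t=0$ or at $t=T$, then
\[
\|f\|_{\bB}\le C\|f\|_{L^2H^1_m}+C\|f\|_{L^2H^1_m}^{1/2}\|f_t\|_{L^2L^2_m}^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In each term of $Z^\al(fg)$, one factor carries at most $m/2$ derivatives. Apply Sobolev's inequality to it, on each level set of $r$ in the collar and in all variables elsewhere. This gives
\[
\|fg\|_{L^2_m}\le C\|f\|_\star\|g\|_{L^2_m},\qquad \|fg\|_\star\le C\|f\|_\star\|g\|_\star,\qquad \|f\|_{L^\infty}\le C\|f\|_\star .
\]
The trace inequality gives, for all $m\ge0$,
\begin{equation}\label{trace}
\|f\|_\star^2\le C\|f\|_{L^2_m}\|f\|_{H^1_m}.
\end{equation}
In the same way $\|g\nabla f\|_{L^2}\le C\|g\|_{H^1}\|f\|_{H^1_m}$. Together with $\|w\|_{L^\infty L^2_m}\le CT^{1/2}\|w\|_{\bD}$, these bounds settle every case except $\bB$. By scaling in time, $\|b\|_{L^2H^m}\le CT^{1/4}\|b\|_{\bB}$. So the first part of the $\bB$ norm is handled by
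$\|fb\|_{H^{m+1/2}}\le C\|f\|_{L^\infty}\|b\|_{H^{m+1/2}}+C\|f\|_{H^{m+1/2}}\|b\|_{L^\infty}$.
For the second part rescale time to $(0,1)$. There $f$ is $C^{1/2}$ with values in the algebra $H^m(\Gamma)$, so it multiplies $H^{1/4}$.

(b) Extend $w$ to $t\in\R$ by reflection and a cutoff at scale $T$. Then use interpolation and \eqref{trace}. For the $\bB$ norm, apply \eqref{trace} after a Fourier transform in time, and recall that indicators of intervals multiply $\dot H^{1/4}(\R)$ with a fixed norm.

(c) The first bound is scaling. For the second, reflect $f$ at the other endpoint, extend by zero and argue as in (b).
\end{proof}

Let $m>d$. By Lemma \ref{prod}, $\cL_X$ depends analytically on $F\in\bA$ wherever $F$ is invertible in $\bA$. If $F,\tilde F$ and their inverses are bounded in $\bA$, then
\begin{equation}\label{lip}
\|(\cL_X-\cL_{\tilde X})(v,q)\|_{\bY}\le C\|F-\tilde F\|_{\bA}\Big(T^{-\frac14}\|\nabla v\|_{L^2\cA}+\|\nabla v\|_{\bB}+\|\nabla q\|_{L^2L^2_m}+\|v\|_{\bD}\Big).
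\end{equation}
The bracket is at most $C\|(v,q)\|_{\bX}$. The term $\|v\|_{\bD}$ is needed only for the time derivative of the second component. There we use the form $\dv(av)$, and otherwise the form $\Tr(a\nabla v)$.

Let $\Theta_s$, $s\in\R^k$, denote a composition of flows of $k$ of the fields $Z_i$, and write $\Theta_sf=f\circ\Theta_s$. These maps act strongly continuously on our spaces. Call a bounded operator $L$ \emph{regular} if $s\mapsto\Theta_sL\Theta_s^{-1}$ is always smooth in operator norm. Differential operators with smooth coefficients, traces and integration over $M$ or $\Gamma$ are regular. So are compositions of regular operators.

\begin{lemma}\label{comm}
If $L$ is a regular isomorphism, so is $L^{-1}$. Moreover $L$ is an isomorphism between the corresponding spaces with $m$ derivatives $Z^\al$. The bound for its inverse depends only on $\|L^{-1}\|$ and on the norms of the commutators of $L$ with at most $m$ fields $Z_i$.
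\end{lemma}

\begin{proof}
Inversion is smooth. Differentiating $\Theta_sL^{-1}f=(\Theta_sL\Theta_s^{-1})^{-1}\Theta_sf$ gives
$ZL^{-1}f=L^{-1}Zf-L^{-1}[Z,L]L^{-1}f$. Now iterate.
\end{proof}

\begin{lemma}\label{smooth}
Let $(X,v,q)$ solve \eqref{Lag} with $X(0)=\iota$ or $X(T)=\iota$. Suppose $Z^\al(t\pa_t)^j(v,q)\in\bX$ for all $\al,j$. Then for some $C^1$ diffeomorphism $\Theta$ of $M$ fixing $\Gamma$, the functions $(X,v,q)\circ\Theta$ are smooth on $M\times(0,T]$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the algebra of functions all of whose derivatives $Z^\al\pa_t^j$ lie in $C((0,T];H^1)$. It contains $F,A,v,\nabla v,q$. Thus for $t>0$ the map $X$ is $C^1$, and it is smooth both in the interior and on $\Gamma$. Locally it defines Eulerian fields $u,p$ on a smooth moving domain. We regard their derivatives as functions on $M$.

Suppose that the derivatives of $u$ of order $\le j$ and of $p$ of order $\le j-1$ lie in $\mathcal C$. This holds for $j=1$. Let $(u',p')$ be a derivative of order $j-1$. The equations give $\nabla p'-\Delta u'\in\mathcal C$ and $\nabla\dv u'=0$. In the collar, Eulerian derivatives orthogonal to $\zeta=A^*\nabla r$ are combinations of the $Z_i$ with coefficients in $\mathcal C$. So modulo $\mathcal C$ we can write $\pa_ip'=\zeta_i\pi$ and $\pa_i\pa_lu'=\zeta_i\zeta_l\omega$. Then $\zeta\pi-|\zeta|^2\omega$ and $\zeta\cdot\omega$ lie in $\mathcal C$, hence so do $\pi$ and $\omega$. This closes the induction.

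The Eulerian time derivative is $\pa_t-u\cdot\nabla$, so $u,p$ are smooth up to the boundary. Approximate $X(T)$ in $C^1$ by a smooth immersion with the same boundary values. By Lemma \ref{geo}(b) it has the form $X(T)\circ\Theta$. Finally $X(t)\circ\Theta$ is its image under the smooth flow of $u$.
\end{proof}

\section{The linear equations}\label{s:lin}

The next two statements hold for every $m\ge0$. They are proved in the Appendix.

\begin{thm}\label{lin}
Let $Y$ be a smooth immersion independent of time. Then $\cL_Y:\bX_0\to\bY$ is an isomorphism. Its inverse is bounded uniformly for $T\le1$ and for $Y$ in a compact set of smooth immersions.
\end{thm}

Let $\mathbb H$ be the space of functions $h$ on $\Gamma\times(0,T)$ with $h(0)=0$ and finite norm $\|h_t\|_{L^2H^{m+3/2}}+\|h\|_{L^2H^{m+5/2}}$.

\begin{prop}\label{lins}
Let $\sigma>0$. For small $T$ and all $(w,\pi,h)\in\bX_0\times\mathbb H$,
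\[
\|(w,\pi,h)\|_{\bX\times\mathbb H}\le C\|\cL(w,\pi)-(0,0,\sigma\Delta_\Gamma h\,n)\|_{\bY}+C\|h_t-w\cdot n\|_{L^2H^{m+3/2}(\Gamma)}.
\]
\end{prop}

\section{Fixed point near a pressureless flow}\label{s:fix}

In Sections \ref{s:fix}--\ref{s:choice} we take $\sigma=0$, $M=\overline{\Omega_0}$ and $\iota(x)=x$. We must solve
\[
\cN(v,q):=\cL_X(v,q)=0,\qquad X=\iota+\int_0^tv .
\]
Let $U=U_P$ be a smooth field on $M$ that depends smoothly on a parameter $P$ in a closed finite-dimensional ball. Assume that at every point
\begin{equation}\label{rank}
G=\nabla U\quad\text{has rank at most one and trace zero.}
\end{equation}
Then $G^2=0$ and $\det(I+\tau G)=1$. So $\iota+\tau U$ is an Euler flow with zero pressure. We run it in the fast time $\tau=t/T$.

\begin{prop}\label{fast}
For small $T$ there are smooth fields $u_{0,P}$, depending smoothly on $P$ and satisfying \eqref{comp}, with the following property. Given $m>d$, for all small enough $T$ there is a solution $W_P=(v,q)\in\bX$ of $\cN=0$ with $v(0)=u_{0,P}$. It is smooth in $P$ and independent of $m$, and:
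\begin{enumerate}
\item[(a)] $\cN'(W_P):\bX_0\to\bY$ is invertible.
\item[(b)] As $T\to0$, $X-\iota-\tau U$ and its first derivatives in $P$ tend to zero in $L^\infty H^m(\Gamma)$, and $Tv-U\to0$ uniformly. The convergence is uniform in $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\ep=T^{1/2}$. A \emph{profile} is a smooth function $B(x,\tau,y)$, $y\ge0$, that is supported in the collar and decays rapidly in $y$ with all derivatives. It may depend on $\ep$ in a bounded way. Write $[B]=B(x,t/T,r(x)/\ep)$, and let $[\,\cdot\,]$ stand for an unspecified function of this form. This class is preserved by $Z_i$ and $T\pa_t$. At each time,
\begin{equation}\label{layer}
\|[B]\|_\star\le C,\qquad \|[B]\|_{H^j_m}\le C\ep^{1/2-j}\quad(-1\le j\le2).
\end{equation}
The case $j=-1$ is Hardy's inequality. In particular $[B]$ and smooth functions of $(x,\tau)$ are bounded in $\bA$.

\step{Step 1: An approximate solution.}
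Let $\zeta=(I-\tau G)^*\nabla r$, so that $\zeta_\tau=-G^*\zeta$. Let $\chi(x,\tau)$ equal $1$ near $\Gamma\times[0,1]$ and vanish near $\tau=-1$ and outside the collar. With $x$ as a parameter and $B=0$ at $\tau=-1$, solve
\begin{equation}\label{prandtl}
B_\tau+GB-\frac{2\zeta\cdot GB}{|\zeta|^2}\zeta=|\zeta|^2B_{yy},\qquad
|\zeta|^2B_y\big|_{y=0}=-\chi\Big((G+G^*)\zeta-\frac{2\zeta\cdot G\zeta}{|\zeta|^2}\zeta\Big).
\end{equation}
This is a heat equation with coefficients independent of $y$, so $B$ is a profile. The function $B\cdot\zeta$ solves a heat equation with zero data, so it vanishes. Define $\Sigma$ by $\Sigma_\tau=B+G\Sigma$ and $\Sigma|_{\tau=0}=0$. Then
\[
\Sigma\cdot\zeta=0,\qquad \Sigma_{\tau\tau}=B_\tau+GB .
\]

Next we arrange \eqref{comp}. For a profile $\beta$ with $\beta\cdot\nabla r=0$, the field
\[
\operatorname{rot}\beta:=\dv\frac{[\beta]\otimes\nabla r-\nabla r\otimes[\beta]}{|\nabla r|^2}=\ep^{-1}[\beta_y]+[\,\cdot\,]
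\]
is divergence free. Take $\beta=-\int_y^\infty B|_{\tau=0}$. By \eqref{prandtl}, the tangential stress of $U+\ep^2\operatorname{rot}\beta$ is $O(\ep)$ in $C^\infty(\Gamma)$. If $b(x)\cdot\nabla r=0$, the field $\ep^3\operatorname{rot}(y^2e^{-y}b)$ has gradient $2\ep\,b\otimes\nabla r$ on $\Gamma$. So we can cancel this stress with $b$ bounded in $C^\infty$. We obtain a field satisfying \eqref{comp} of the form
\[
u_{0,P}=T^{-1}\big(U+\ep[B|_{\tau=0}]+\ep^2[B_1]\big),
\]
with $B_1$ independent of $\tau$. Define $W^a=(v^a,q^a)$ by
\[
X^a=\iota+\tau U+\ep[\Sigma]+\ep^2\tau[B_1],\qquad v^a=X^a_t,\qquad q^a=T^{-1}([\Pi]+\pi_0).
\]
Here $\Pi$ is the profile with $\Pi_y=-2\zeta\cdot GB/|\zeta|^2$. The smooth function $\pi_0(x,\tau)$ is chosen so that $Tq^a=2\zeta\cdot G\zeta/|\zeta|^2$ on $\Gamma$. Using $\Sigma\cdot\zeta=0$ and $G^2=0$ we find
\begin{align*}
F^a&=(I+[\Sigma_y]\otimes\zeta)(I+\tau G)+\ep[\,\cdot\,],&\det F^a&=1+\ep[\,\cdot\,],\\
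T\nabla v^aA^a&=G+[B_y]\otimes\zeta+\ep[\,\cdot\,],&(A^a)^*\nabla r&=\zeta+\ep[\,\cdot\,].
\end{align*}
The leading term in the first component of $\cN(W^a)$ is $T^{-3/2}[\Sigma_{\tau\tau}-|\zeta|^2B_{yy}+\zeta\Pi_y]$. It vanishes by \eqref{prandtl}, and so does the leading term in the third component. The three components therefore have the form
\[
T^{-1}(f_1+[\,\cdot\,]),\qquad T^{-1/2}[\,\cdot\,],\qquad T^{-1/2}f_2,
\]
with $f_i(x,\tau)$ bounded in $C^\infty$. The second vanishes at $t=0$. By \eqref{layer},
\begin{equation}\label{res}
\|\cN(W^a)\|_{\bY}\le CT^{-1/2}.
\end{equation}

\step{Step 2: The nonlinear terms.}
Let $W=(w,\pi)\in\bX_0$ be complex valued with $\|W\|_{\bX}\le cT^{-3/4}$, where $c$ is small. Write $(v,q)=W^a+W$ and $v=U/T+\tilde w$. By \eqref{layer} and Lemma \ref{prod}, $F$ and $A$ are bounded in $\bA$, and
\[
\|(\tilde w,q)\|_{\bX}+T^{-1/4}\|\nabla v\|_{L^2\cA}+\|\nabla v\|_{\bB}\le CT^{-3/4}.
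\]
This bounds every part of $\|\cN(v,q)\|_{\bY}$ by $CT^{-3/4}$, except the time derivative of $g=\dv(a\tilde w)+T^{-1}\Tr(aG)$. The determinant is affine in rank one directions, so $\det''(F)[G,G]=0$. Hence $\pa_t\Tr(aG)=\det''(F)[G,\nabla\tilde w]$. Differentiating Piola's identity for $X+sU$ in $s$, we get
\begin{equation}\label{gt}
g_t=\dv\big((a\tilde w)_t+T^{-1}a'(F)[G]\,\tilde w\big).
\end{equation}
Its norm in $L^2H^{-1}_m$ is at most $C\|\tilde w\|_{\bD}$. Thus $\cN(W^a+\cdot)$ is analytic and bounded by $CT^{-3/4}$ on our ball. By Cauchy's estimates, on the ball of half the radius,
\begin{equation}\label{second}
\|\cN'\|\le C,\qquad \|\cN''\|\le CT^{3/4}.
\end{equation}
The same formulas, differentiated in $P$, give $\|\pa_P\,\cN(W^a+W)\|_{\bY}\le CT^{-3/4}$.

\step{Step 3: The inverse of $\cN'(W^a)$.}
Let $J=(t_1,t_1+T')\subset(0,T)$ with $T'=\theta T$. In this step the spaces are built on $J$, with $T'$ in place of $T$. Let $Y=X^a(t_1)$. We claim that $\cL_Y^{-1}$ is bounded uniformly in $T,\theta,t_1$.

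Define $\tilde Y$ by evaluating the profiles in $Y$ at $y=0$. These maps lie in a compact set of smooth immersions. By Lemma \ref{geo}(b), $Y=\tilde Y\circ\Theta$. The functions $\nabla\Theta$, $(\nabla\Theta)^{-1}$ and $\ep\nabla^2\Theta$ are bounded, and $\nabla\Theta|_\Gamma$ is bounded in $C^\infty(\Gamma)$. Composition with $\Theta$ conjugates $\cL_Y$ to $\cL_{\tilde Y}$, up to the factor $\det\nabla\Theta$ in the second component and a smooth invertible matrix in the third. For $m=0$ these transformations and their inverses are uniformly bounded on $\bX_0$ and $\bY$. Indeed, $g\mapsto(g\circ\Theta)\det\nabla\Theta$ is bounded on $H^{-1}$ by duality, and the terms containing $\nabla^2\Theta$ are controlled by
\[
\|\nabla w\|_{L^2L^2}\le C\ep\|w\|_{\bE},\qquad \|g\|_{L^2L^2}\le C\ep\|(0,g,0)\|_{\bY}.
\]
The second bound is the first one for $w=\nabla\Delta_D^{-1}g$, where $\Delta_D$ is the Dirichlet Laplacian. So Theorem \ref{lin} gives the claim for $m=0$.

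All $Z$-derivatives of the coefficient matrices of $\cL_Y$ are bounded and have gradient $O(1/\ep)$. Also $[Z,\dv]k=\dv(c_1k)+c_0\cdot k$ with smooth $c_i$. Hence the iterated commutators of $\cL_Y$ with the $Z_i$ are uniformly bounded for $m=0$. Lemma \ref{comm} proves the claim.

Now let $W$ vanish for $t<t_1$ and put $\xi=\int_0^tw$. Then $\cN'(W^a)W=\cL_{X^a}W+\cK\xi$, where $\cK\xi$ is the derivative of $\cL_XW^a$ with respect to $X$. On $J$ we have $\|F^a-\nabla Y\|_{\bA}\le C\theta$ and $\|\nabla\xi\|_{\bA}\le CT'^{3/4}\|w\|_{\bE}$. Moreover
\[
T'^{-\frac14}\|\nabla v^a\|_{L^2\cA}+\|\nabla v^a\|_{\bB}+\|\nabla q^a\|_{L^2L^2_m}+\|v^a-U/T\|_{\bD}\le C\theta^{1/4}T'^{-3/4},
\]
and $T^{-1}\|w\|_{L^2L^2_m}\le\theta\|w\|_{\bE}$. Using \eqref{lip}, and the linearization of \eqref{gt} for $g_t$, we obtain
\[
\|\cN'(W^a)W-\cL_YW\|_{\bY}\le C\theta^{1/4}\|W\|_{\bX}.
\]
Fix a small $\theta$ with $1/\theta$ an integer. Then $\cN'(W^a)$ is uniformly invertible on each $J$. Given data on $(0,T)$, solve on the first interval, extend the solution by reflection and then by zero, and subtract. The new data vanish on the first interval, and we repeat. After $1/\theta$ steps we have a solution on $(0,T)$ with a uniform bound. Uniqueness also follows interval by interval.

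\step{Step 4: Conclusion.}
By \eqref{res}, \eqref{second} and Step 3, the map $W\mapsto W-\cN'(W^a)^{-1}\cN(W^a+W)$ is a contraction, with constant $CT^{1/4}$, on a ball of radius $CT^{-1/2}$ in $\bX_0$. Let $W$ be its fixed point and $W_P=W^a+W$. By uniqueness, different $m$ give the same solution for small $T$. Part (a) follows from \eqref{second}. The implicit function theorem gives smoothness in $P$ and $\|\pa_PW\|_{\bX}\le CT^{-3/4}$. So $Tw$ and $T\pa_Pw$ are $O(T^{1/4})$ in $L^\infty H^1_m$, which gives (b).
\end{proof}

\section{Dependence of the final interface on the initial velocity}\label{s:dep}

Let $m=d+4$ and $\cH=H^{m+5/2}(\Gamma;\R^d)$. Fix $T$ and a solution $\bar W=W_{\bar P}$ from Proposition \ref{fast}, with $\bar P$ an interior parameter. Constants may now depend on $T$.

\begin{prop}\label{fred}
There is a bounded linear map $\cR:\cH\to H^{m+1}(M)$ that preserves smoothness and whose values satisfy \eqref{comp}, such that the following holds for $(\phi,P)$ near $(0,\bar P)$.
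\begin{enumerate}
\item[(a)] The initial velocity $u_{0,P}+\cR\phi$ launches a solution in $\bX$ that depends smoothly on $(\phi,P)$ and equals $W_P$ when $\phi=0$. If $\phi\in C^\infty$, Lemma \ref{smooth} applies to it.
\item[(b)] The map $\Phi(\phi,P)=X(T)|_\Gamma$ is smooth with values in $\cH$, and $\pa_\phi\Phi$ is Fredholm.
\item[(c)] If $\Phi(\phi,P)\in C^\infty(\Gamma)$, then $\phi\in C^\infty(\Gamma)$.
\end{enumerate}
\end{prop}

The norm of $\bX$ controls $X(T)|_\Gamma$ only in $H^{m+3/2}$, so (b) includes a gain of one derivative.

\begin{proof}
\step{Step 1: Parameters.}
For $s$ near $0$ and $\mu$ near $1$ consider
\begin{equation}\label{par}
(\mu^{-1}v_t,0,0)+\cS_X(v,q)=0,\qquad X=\Theta_s\iota+\mu\int_0^tv,\qquad v(0)=u_0 .
\end{equation}
Here $a(0)u_0$ ranges over the divergence free fields in $H^1_m$. Let $\mathcal Iu_0$ solve the heat equation with Neumann condition and initial value $u_0$. By the classical $L^2$ theory and Lemma \ref{comm}, $\mathcal I$ maps $H^1_m$ to $\bE$. Write $(v,q)=(\mathcal Iu_0,0)+W$ with $W\in\bX_0$. By Proposition \ref{fast}(a) and the implicit function theorem, \eqref{par} has a unique solution near $\bar W$, and it is smooth in $(s,\mu,u_0)$.

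If $(v,q)$ is the solution for $(0,1,u_0)$ and $\mu\le1$, then by uniqueness $(v,q)(\Theta_sx,\mu t)$ is the solution for $(s,\mu,\Theta_su_0)$. We differentiate in $s$ and $\mu$. If $u_0$ is smooth, then $Z^\al(t\pa_t)^j(v,q)\in\bX$ for all $\al,j$. This proves (a), once $\cR$ is defined, and it applies to $\bar W$. For general $u_0$, the map $u_0\mapsto tv_t\in\bE$ is smooth. Hence
\begin{equation}\label{gain}
u_0\mapsto v(T)\quad\text{is smooth from } H^1_m\text{ to }H^2_m .
\end{equation}

\step{Step 2: One more derivative for the displacement.}
Put $\mathbf V_j=H^2_j\times H^1_j$ and $\mathbf W_j=L^2_j\times H^1_j\times H^{j+1/2}(\Gamma)$. Let $\hat\bX\subset\bX$ and $\hat\bY\subset\bY$ consist of the elements whose primitives $\int_0^t$ lie in $C\mathbf V_{m+1}$ and $C\mathbf W_{m+1}$, respectively. We claim that the implicit function theorem for \eqref{par} also applies in these spaces.

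First, $(\mathcal Iu_0,0)\in\hat\bX$. Indeed, the primitive of $\mathcal Iu_0$ satisfies a Neumann condition and has Laplacian $\mathcal Iu_0-u_0\in CH^1_m\subset CL^2_{m+1}$.

Second, the equations define a smooth map from $\hat\bX$ to $\hat\bY$. The matrices $F,A,a$ lie in the algebra $\bA\cap CH^1_{m+1}$. For $j=0,1$, the space of $f\in L^2H^j_m$ with primitive $\tilde f\in CH^j_{m+1}$ is a module over this algebra, because
\[
Z\int_0^tcf=\int_0^t(Zc)f+c\,Z\tilde f-\int_0^tc_t\,Z\tilde f .
\]
The functions $\nabla v$ and $q$ belong to this space with $j=1$, and $v_t$ belongs to it with $j=0$. This covers all the terms of \eqref{par}.

Third, we check invertibility. The linearized equation $\cN'(\bar W)W=\mathbf f$ reads
\[
(w_t-w,0,0)+\cS_1(t)W+\cK(t)\xi=\mathbf f,\qquad \Xi=(\xi,Q)=\int_0^tW .
\]
Here $\cS_1(t)W=\cS_{\bar X(t)}W+(w,0,0)$, and $\cK(t)$ is the derivative of $\cS_X\bar W(t)$ in $X$. By Lemma \ref{smooth}, $\bar X(t)$ is a reparametrization of a smooth immersion. The reparametrization preserves $H^1$ and $H^2$, since $\bar F$ and $\bar A$ multiply $H^1$. So $\cS_1(t):\mathbf V_0\to\mathbf W_0$ is an isomorphism by (S2) of the Appendix. It is regular by Step 1, hence it is an isomorphism $\mathbf V_j\to\mathbf W_j$ for every $j$. For $j\ge m$, Step 1 also shows that $\cS_1^{\pm1}$ is $H^1$ in time and $\cK$ is $L^2$ in time, in operator norm.

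Set $\cG f=\cS_1^{-1}(f,0,0)$, $\Lambda\Xi=-\cS_1^{-1}\cK\xi$ and
\[
\tilde\Xi=\Xi+\cG w-\cS_1^{-1}\int_0^t\mathbf f .
\]
Then $\tilde\Xi(0)=\cG(0)w(0)$ and
\begin{equation}\label{ode}
\tilde\Xi_t=\Lambda\tilde\Xi+(\cG+\cG_t-\Lambda\cG)w+\big(\Lambda\cS_1^{-1}-(\cS_1^{-1})_t\big)\int_0^t\mathbf f .
\end{equation}
Suppose $W\in\bX$ and $\mathbf f\in\hat\bY$. Since $w\in CL^2_{m+1}$, this is a linear ODE with integrable coefficients and forcing both in $\mathbf V_m$ and in $\mathbf V_{m+1}$. By uniqueness in $\mathbf V_m$, we have $\tilde\Xi\in C\mathbf V_{m+1}$. Thus $W\in\hat\bX$, and the claim follows. In particular $X(T)|_\Gamma\in\cH$ depends smoothly on $(s,u_0)$.

\step{Step 3: The operator $\cR$.}
For a tangential field $b$ on $\Gamma$ and $j\in\{0,1,3\}$, let $\Psi$ be the antisymmetric matrix solving
\[
\Delta^{j+2}\Psi=0\ \text{ in }M,\qquad \pa_n^i\Psi=0\ \ (i\le j),\quad \pa_n^{j+1}\Psi=b\otimes n-n\otimes b\ \text{ on }\Gamma .
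\]
Then $\mathcal T_jb=\dv\Psi$ is divergence free. On $\Gamma$ its normal derivatives of order less than $j$ vanish, and $\pa_n^j\mathcal T_jb=b$. Moreover $\mathcal T_j$ maps $H^{m+5/2-j}(\Gamma)$ to $H^{m+3}(M)$.

Given $\phi\in\cH$, let $c$ be the mean of $\phi\cdot n$. Start from the harmonic gradient with normal trace $\phi\cdot n-c$. Add a term $\mathcal T_0b_0$ to make the trace equal to $\phi-cn$. Then add a term $\mathcal T_1b_1$ to cancel the tangential stress. Call the result $\xi^1$, and let $Q^0$ be harmonic with $Q^0=n\cdot(\Def\xi^1)n$ on $\Gamma$. Let $b_3$ be the tangential stress of $-\Delta\xi^1+\nabla Q^0$, and put
\[
\xi^0=\xi^1+\mathcal T_3b_3,\qquad \cR\phi=-\Delta\xi^0+\nabla Q^0 .
\]
On $\Gamma$ the field $\Delta\mathcal T_3b_3$ vanishes and has normal derivative $b_3$. So $\cR\phi$ satisfies \eqref{comp}. By elliptic regularity $\cR$ preserves smoothness, and by Lemma \ref{comm} it is regular. By construction,
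\begin{equation}\label{init}
\cG(0)\cR\phi=(\xi^0,Q^0)-\cG(0)\xi^0,\qquad \xi^0|_\Gamma=\phi-cn .
\end{equation}

\step{Step 4: The Fredholm property.}
Fredholm operators form an open set, so it suffices to treat $(0,\bar P)$. There $\pa_\phi\Phi$ maps $\phi$ to $\xi(T)|_\Gamma$, where $\mathbf f=0$ and $w(0)=\cR\phi$. The embedding $H^2_m\subset L^2_{m+1}$ is compact. Therefore $\phi\mapsto w\in L^2L^2_{m+1}$ is compact by the Aubin--Lions lemma, and $\phi\mapsto w(T)\in L^2_{m+1}$ is compact by \eqref{gain}. The map $\phi\mapsto\cG(0)\xi^0\in\mathbf V_{m+1}$ is compact as well. By \eqref{ode} and \eqref{init}, up to a compact operator we may replace $\xi$ by the solution in $H^2_{m+1}$ of
\[
\xi_t=\Lambda_1(t)\xi,\qquad \xi(0)=\xi^0,
\]
where $\Lambda_1$ is the first component of $\Lambda$.

We claim that, for each $t>0$, the map $\eta\mapsto(\Lambda_1(t)\eta)|_\Gamma\in\cH$ is compact on $\{\eta\in H^2_{m+1}:\eta|_\Gamma=0\}$. Let $u,p$ be the smooth Eulerian fields at time $t$. For small $\lambda$, the map $X_\lambda=\bar X(t)+\lambda\eta$ parametrizes the same immersed domain as $\bar X(t)$. So
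\[
\cS_{X_\lambda}(u\circ X_\lambda,p\circ X_\lambda)=\big((\nabla p-\Delta u)\circ X_\lambda,0,0\big).
\]
Differentiating at $\lambda=0$ gives
\[
-\cS_1^{-1}\cK\eta=\big((\eta\cdot\nabla)u,\ \eta\cdot\nabla p\big)+\cG(c\,\eta),
\]
with a matrix $c\in H^1_{m+1}$. The field $(\eta\cdot\nabla)u$ vanishes on $\Gamma$, and the last term is compact in $\eta$. This proves the claim.

Let $E:\cH\to H^2_{m+1}$ be harmonic extension. The trace $\psi=\xi|_\Gamma$ solves
\[
\psi_t=(\Lambda_1E\psi)|_\Gamma+(\Lambda_1(\xi-E\psi))|_\Gamma,\qquad \psi(0)=\phi-cn .
\]
If $\phi\rightharpoonup0$, the last term of the equation tends to zero in $L^1\cH$, by the claim and dominated convergence. So, up to a compact operator, $\phi\mapsto\psi(T)$ is the propagator of a linear ODE on $\cH$. That propagator is invertible. This proves (b).

\step{Step 5: Regularity of $\phi$.}
Fix $P$ and omit it from the notation. The map $\Phi_s(\psi)=\Theta_s\Phi(\Theta_s^{-1}\psi)$ gives the final interface of \eqref{par} for $\mu=1$ and $u_0=\Theta_su_{0,P}+\Theta_s\cR\Theta_s^{-1}\psi$. By Steps 2 and 3 it is smooth in $(s,\psi)$. Choose finitely many $\ell_i\in C^\infty(\Gamma)$ that separate the kernel of $\Phi'(\phi)$. Then the derivative of $\psi\mapsto(\Phi(\psi),\langle\ell_i,\psi\rangle)$ at $\phi$ has a left inverse. The continuous family $\psi=\Theta_s\phi$ solves
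\[
\Phi_s(\psi)=\Theta_s\Phi(\phi),\qquad \langle\ell_i,\psi\rangle=\langle\ell_i,\Theta_s\phi\rangle .
\]
If $\Phi(\phi)\in C^\infty$, the right sides are smooth in $s$. Compose with the left inverse and apply the implicit function theorem. It shows that $s\mapsto\Theta_s\phi\in\cH$ is smooth. Hence $Z^\al\phi\in\cH$ for all $\al$, which proves (c).
\end{proof}

\section{Choosing the initial velocity}\label{s:choice}

We now prove Theorem \ref{main}. Keep $m=d+4$ and fix an integer $k$ with $2k>m+4$. Write $x=(x',x_d)$.

\step{Step 1: Two fingers.}
Translate $\Omega_0$ so that the maximum of $x_1$ on $\overline{\Omega_0}$ is attained at $-e_1$. Let $e_\pm=e_1\mp\theta e_d$, with $\theta>0$ small. For each sign use the oblique coordinates $x=(y,0)+se_\pm$, and write $y=y_\pm(x)\in\R^{d-1}$. Note that $s<0$ means $\pm x_d>0$. For $|y|\le\varrho$, with $\varrho$ small, the line $(y,0)+\R e_\pm$ leaves $\overline{\Omega_0}$ for the last time transversally and near $-e_1$. It does so at a value $s=s_\pm(y)$ that is smooth in $y$ and close to $-1$. In particular the two sets $\overline{\Omega_0}\cap\{|y_\pm|\le\varrho\}$ lie on opposite sides of $\{x_d=0\}$.

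Let $P=(P_+,P_-)$ be a pair of small polynomials on $\R^{d-1}$ of degree less than $2k$. Near the origin, the graph
\begin{equation}\label{tips}
x_d=\pm|x'|^{2k}+P_\pm(x')
\end{equation}
has the form $s=\gamma_\pm(y,P)$. After decreasing $\varrho$, this function is smooth and small for $|y|\le\varrho$, and $\gamma_\pm(y,0)<0$ for $y\ne0$. Let $0\le\chi\le1$ be a cutoff supported in $|y|<\varrho$ and equal to $1$ near $0$. Set
\[
U_P(x)=\sum_\pm\omega_\pm(y_\pm(x))\,e_\pm,\qquad \omega_\pm=\chi\,(\gamma_\pm-s_\pm)\ge0 .
\]
The two terms have disjoint supports in $\overline{\Omega_0}$, and each is constant in its own direction. So \eqref{rank} holds.

The flow $\iota+\tau U_P$ translates each line of the two tubes along itself. At $\tau=1$ the two tips are the graphs \eqref{tips}. For $P=0$ we have $s_\pm+\tau\omega_\pm<0$ unless $(y,\tau)=(0,1)$. So for $0\le\tau\le1$ the only double point of $\iota+\tau U_0$ is the origin at $\tau=1$. There the two tips approach each other with positive normal speed.

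By compactness there are a closed ball $\mathcal B\subset\R^{d-1}$ about $0$ and $\tau_0<1$ with the following property. Let $X$ be a solution such that $X|_\Gamma$ is close enough to $\iota+\tau U_0$ in $C^1(\Gamma\times[0,1])$. Then for $\tau\ge\tau_0$ the two tips are graphs $x_d=f_\pm(x',\tau)$ over $\mathcal B$, with $\pa_\tau(f_+-f_-)<0$. Every double point of $X|_\Gamma$ is a common point of these graphs. Consequently:
\begin{quote}
$(*)$ If $f_+\ge f_-$ on $\mathcal B$ at $\tau=1$, then $X(t)$ is an embedding for $t<T$, $X(T)$ is injective on $M\setminus\Gamma$, and its contact set is the intersection of the two graphs.
\end{quote}
Indeed, $X(t)|_\Gamma$ is injective for $t<T$, and Lemma \ref{geo}(a) applies at the first time at which $X(t)$ is not injective. From now on $f_\pm$ denotes the value at $\tau=1$. We take $\mathcal B$ so small that \eqref{tips} describes the pressureless tips over it.

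\step{Step 2: Contact of high order.}
Apply Proposition \ref{fast} with $m$, and also with an $m'$ so large that $H^{m'}(\Gamma)\subset C^{2k+2}$. As $T\to0$, the functions $f_\pm$ converge to \eqref{tips} in $C^{2k}(\mathcal B)$, together with their first derivatives in $P$. Consider the map that sends $P$ to the Taylor polynomials of $f_\pm$ at $0$ of degree $2k-1$. It tends to the identity in $C^1$. So for each small $T$ it vanishes at a point $\bar P$ where its derivative is invertible, and $\bar P\to0$ as $T\to0$. Fix such a $T$. By Taylor's formula, at $P=\bar P$,
\begin{equation}\label{flat}
\tfrac12|x'|^{2k}\le\pm f_\pm(x')\le2|x'|^{2k}\qquad\text{on }\mathcal B .
\end{equation}
Let $\bar Y=\Phi(0,\bar P)\in C^\infty(\Gamma)$, and let $x_\pm\in\Gamma$ be the two points with $\bar Y(x_\pm)=0$.

\step{Step 3: Moving the obstructions away from the contact.}
By Proposition \ref{fred}(b), the range of the full derivative $\Phi'(0,\bar P)$ is closed and has finite codimension. Let $\lambda_1,\dots,\lambda_J\in\cH'$ be a basis of its annihilator. Let $\mathcal Z$ be the space of smooth fields on $\Gamma$ that are tangent to the immersed surface $\bar Y$ in some neighborhood of $\{x_+,x_-\}$. We claim that the $\lambda_i$ are linearly independent on $\mathcal Z$.

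Suppose that a combination $\lambda$ vanishes on $\mathcal Z$. Near $x_\pm$, a field $\psi$ is the sum of a tangent field and $\nu_\pm(\psi)e_d$, where
\[
\nu_\pm(\psi)=\psi^d-\nabla f_\pm(\bar Y')\cdot\psi' .
\]
So $\lambda(\psi)$ is a finite combination of derivatives of $\nu_\pm(\psi)$ at $x_\pm$. Their order is less than $m+5/2<2k$, because $\lambda\in\cH'$. Differentiating the identity $\Phi^d=f_\pm(\Phi')$ in $P$, where here $\Phi'$ denotes the first $d-1$ components, gives $\nu_\pm(\pa_P\Phi)=(\pa_Pf_\pm)\circ\bar Y'$. By Step 2, these functions realize all pairs of jets of order $2k-1$. Since $\lambda$ annihilates $\pa_P\Phi$, we get $\lambda=0$. This proves the claim.

Choose $\psi_1,\dots,\psi_J\in\mathcal Z$ with $\lambda_i(\psi_j)=\delta_{ij}$. Then $(\phi,P,c)\mapsto\Phi(\phi,P)+\sum c_j\psi_j$ is a submersion at $(0,\bar P,0)$. It has a smooth local right inverse $Y\mapsto(\phi(Y),P(Y),c(Y))$ that sends $\bar Y$ to $(0,\bar P,0)$. Applying $\lambda_i$ shows that the derivative of $c_i$ at $\bar Y$ is $\lambda_i$. Every $Y\in\cH$ near $\bar Y$ with $c(Y)=0$ is therefore a final interface.

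\step{Step 4: The contact set.}
After scaling we may assume that $K$ lies in the unit ball. Let $g\ge0$ be a smooth function with zero set $K$. Let $0\le\chi_0\le1$ be smooth, compactly supported and equal to $1$ on the unit ball. Put
\[
f^\delta_\pm(x')=\big(1-\chi_0(x'/\delta)\big)f_\pm(x')\pm\delta^{2k}(\chi_0g)(x'/\delta).
\]
By \eqref{flat}, $\pm f^\delta_\pm\ge0$, with equality exactly on $\delta K$. Since $f_\pm$ is smooth and vanishes to order $2k>m+4$, we have $f^\delta_\pm\to f_\pm$ in $C^{m+4}$ as $\delta\to0$.

Let $\chi_\pm$ be cutoffs on $\Gamma$, equal to $1$ near $x_\pm$ and supported in small neighborhoods where all the $\psi_j$ are tangent. For small $\beta\in\R^J$ define
\[
Y_\beta=\bar Y+\sum_j\beta_j\psi_j,\qquad Y_{\beta,\delta}=Y_\beta+\sum_\pm\chi_\pm\big(f^\delta_\pm(Y_\beta')-Y_\beta^d\big)e_d .
\]
As $\delta\to0$, $Y_{\beta,\delta}$ converges in $\cH$, uniformly in $\beta$. The limit is $Y_\beta+O(|\beta|^2)$, because $\nu_\pm(\psi_j)=0$ on the support of $\chi_\pm$. So $c(Y_{\beta,\delta})$ converges uniformly to a map of the form $\beta+O(|\beta|^2)$. By Brouwer's theorem, for every small $\delta$ it has a zero $\beta(\delta)$, with $\beta(\delta)\to0$.

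Hence $Y_{\beta(\delta),\delta}=\Phi(\phi,P)$, where $(\phi,P)\to(0,\bar P)$ as $\delta\to0$. This interface is smooth. By Proposition \ref{fred}, $\phi$ is smooth, $u_0=u_{0,P}+\cR\phi$ is smooth and satisfies \eqref{comp}, and the solution is smooth for $0<t\le T$.

Over a neighborhood of $x'=0$ independent of $\delta$, the two final tips are exactly the graphs of $f_\pm^\delta$. Over the rest of $\mathcal B$ they converge to the graphs of $f_\pm$, so they are strictly separated by \eqref{flat}. Now $(*)$ shows that the solution ends at time $T$ in a splash domain with contact set $\delta K\times\{0\}$. Theorem \ref{main} is proved.\qed

\section{Surface tension}\label{s:ten}

In this section $\sigma>0$, $m=d+1$, and the reference immersion $\iota$ is the splash domain. Put $\eta=\nabla X-I$. The unit normal of $X|_\Gamma$ is $\nu=A^*n/|A^*n|$, and $H_X=(\delta_{ij}-\nu_i\nu_j)A_{lj}\pa_l\nu_i$. Only derivatives tangent to $\Gamma$ occur in this formula. Hence, on $\Gamma$,
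\begin{equation}\label{curv}
H_X=c_0(x,\eta)+\sum_ic_i(x,\eta):Z_i\eta .
\end{equation}
The $c_i$ are polynomials in $A$ and $(1+n\cdot(AA^*-I)n)^{-1/2}$. Their coefficients are smooth functions on $\Gamma$, and they are analytic if $\Gamma$ is. We extend these coefficients, and $n$, harmonically to $M$.

\subsection{Analytic splash domains are reached}

Let $\iota$ be real analytic. On a domain with analytic boundary, the solution of Poisson's equation with analytic right side and analytic Dirichlet data is analytic up to the boundary \cite{MN}. So $r$, the fields $Z_i$ and the extended coefficients are analytic on $M$.

Add the letter $Z_0=t\pa_t$. In this subsection words have the form $Z^\al=Z_{i_1}\cdots Z_{i_k}Z_0^j$ with $i_1,\dots,i_k\ge1$, and $|\al|=k+j$. Put
\[
\gamma=T^{-1/2},\qquad \rho(t)=\rho_0e^{\gamma(t-T)},\qquad f_\al=\frac{\rho^{|\al|}}{|\al|!}Z^\al f,\qquad \tn f_B=\sum_\al\|f_\al\|_B .
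\]

\begin{lemma}\label{anal}
If $\rho_0$ is fixed small enough, the following hold uniformly for $T\le1$.
\begin{enumerate}
\item[(a)] The product estimates of Lemma \ref{prod}(a), the bounds for $\nabla w$ in Lemma \ref{prod}(b), and \eqref{lip} hold in the norms $\tn\cdot$. Moreover $\tn{\nabla\Delta_D^{-1}\dv f}_{\bE}\le C\tn f_{\bD}+C\tn{\dv f}_{L^2H^1_m}$.
\item[(b)] $\tn{\cL^{-1}\mathbf f}_{\bX}\le C\tn{\mathbf f}_{\bY}$.
\item[(c)] If $\eta(T)=0$, then $T^{-1/2}\tn\eta_{\bA}+\tn{Z_i\eta}_{\bB}\le C\tn{\eta_t}_{L^2\cA}$ for $1\le i\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Leibniz's rule writes $Z^\al(fg)$ as a sum over the splittings of $\al$ into two subwords $\beta,\beta'$. As $\al$ varies, a given pair occurs at most $\binom{|\beta|+|\beta'|}{|\beta|}$ times. So product estimates pass to the new norms.

Let $L$ be a spatial differential operator with analytic coefficients, possibly followed by a trace. Then similarly $Z^\al Lf=\sum L_\beta Z^{\beta'}f$, where the $L_\beta$ are iterated commutators. They have at most the order of $L$. By Cauchy's estimates, their coefficients are $O(R^{|\beta|}|\beta|!)$ in any fixed $C^l$ norm, for some $R$. Multiplication by $\rho^j$ has norm at most $C(1+j)\rho_0^j$ on our spaces. Hence, for every $l$, in the norms in which $L$ acts,
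\begin{equation}\label{c1}
\sum_{|\al|\le l}\|(Lf)_\al-L(f_\al)\|\le C\rho_0\sum_{|\al|\le l}\|f_\al\| .
\end{equation}
So $L$ is bounded in the new norms. For $L=\Delta_D$ we can absorb the right side, so the inverse is bounded too. This proves (a).

(b) Let $W=\cL^{-1}\mathbf f$. All $Z^\al W$ lie in $\bX_0$. For $i\geq1$ this is Lemma \ref{comm}. For $Z_0$ use the same proof with the dilations $t\mapsto\mu t$, $\mu\le1$, which replace $\pa_t$ by $\mu^{-1}\pa_t$. Next,
\begin{equation}\label{c2}
\pa_t(f_\al)-(f_t)_\al=\gamma|\al|f_\al+\frac{\rho^{|\al|}}{|\al|!}Z_{i_1}\cdots Z_{i_k}\big((Z_0+1)^j-Z_0^j\big)f_t .
\end{equation}
The norms of the last terms add up to at most $(e^{\rho_0}-1)\sum\|(f_t)_\al\|$. Also
\begin{equation}\label{c3}
|\al|f_\al=\rho Z_{i_1}f_{\al'}\quad\text{if }k\ge1,\qquad |\al|f_\al=\rho\,(tf_t)_{\al''}\quad\text{if }j\ge1,
\end{equation}
where $\al'$ omits the first letter and $\al''$ the last. Recall that $\gamma\|w\|_{L^2H^1_m}\le C\|w\|_{\bE}$ and $\gamma T\le1$. It follows that
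\[
\sum_{|\al|\le l}\|\pa_t(w_\al)-(w_t)_\al\|_{L^2L^2_m}\le C\rho_0\sum_{|\al|\le l}\|w_\al\|_{\bE}.
\]
Apply Theorem \ref{lin} to each $W_\al$ and use this bound and \eqref{c1}. Absorb the errors and let $l\to\infty$.

(c) Let $B$ be $\cA$ or $H^1_m$, and put $S_B=\tn{\eta_t}_{L^2B}$. If $j=0$, then
\[
\eta_\al(t)=-\int_t^Te^{-\gamma|\al|(s-t)}(\eta_t)_\al(s)\,ds .
\]
So $\eta_\al(T)=0$, and $\gamma|\al|\,\|\eta_\al\|_{L^2B}\le\|(\eta_t)_\al\|_{L^2B}$ by Young's inequality. If $j\ge1$ we use the second formula in \eqref{c3}, which also gives $\eta_\al(0)=0$. With \eqref{c2} we obtain
\[
\sum_\al\big(\gamma|\al|\,\|\eta_\al\|_{L^2B}+\|\pa_t\eta_\al\|_{L^2B}\big)\le CS_B .
\]
For $B=\cA$ this is the bound on $\tn\eta_{\bA}$. Now take $B=H^1_m$. We have $(Z_i\eta)_\al=\rho^{-1}|\tilde\al|\,\eta_{\tilde\al}$, where $\tilde\al$ is $\al$ with the letter $i$ inserted after $i_k$. Thus $\tn{Z_i\eta}_{L^2H^1_m}\le CT^{1/2}S_B$. By \eqref{c1} with $L=Z_i$, also $\tn{Z_i\eta}_{\bD}\le CS_B$. Lemma \ref{prod}(c) now gives $\tn{Z_i\eta}_{\bB}\le CT^{1/4}S_B\le CS_{\cA}$.
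\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{tension}]
Let $\Gamma_c\subset\Gamma$ be the preimage of the contact set. It is compact. By Lemma \ref{geo}(a) it omits the points where $|\iota|$ is maximal. So some smooth function on $\Gamma$ has mean zero and is positive on $\Gamma_c$. Take the harmonic function with this normal derivative. Approximate its boundary values by finite sums of eigenfunctions of $\Delta_\Gamma$, which are analytic. The gradient of the harmonic extension is then an analytic field $U$ with
\[
\dv U=0,\qquad U\cdot n>0\ \text{ on }\Gamma_c .
\]

Given a complex pair $(w,q)$ with $\tn{(w,q)}_{\bX}\le2$, put
\[
v=U+w,\qquad X=\iota-\int_t^Tv,\qquad \kappa=\nabla\Delta_D^{-1}\dv\big((I-a)v\big),
\]
and define
\[
\Psi(w,q)=(\kappa,0)+\cL^{-1}\Big((\cL-\cL_X)(v,q)-(0,0,\sigma H_Xn)-\cL(U+\kappa,0)\Big).
\]
The second component of the bracket is zero. A fixed point of $\Psi$ solves \eqref{Lag} with $X(T)=\iota$.

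By Lemma \ref{anal} we have $\tn{\nabla v}_{L^2\cA}\le CT^{1/4}$, $\tn{\nabla v}_{\bB}\le C$ and $\tn v_{\bD}\le CT^{-1/2}$. Therefore
\[
\tn\eta_{\bA}\le CT^{3/4},\qquad \tn{Z_i\eta}_{\bB}\le CT^{1/4}.
\]
Using \eqref{lip}, \eqref{curv} and $\|1\|_{\bB}\le CT^{1/4}$, we find
\[
\tn\kappa_{\bE}+\tn{(\cL-\cL_X)(v,q)}_{\bY}+\tn{H_Xn}_{\bB}+\tn{\cL(U,0)}_{\bY}\le CT^{1/4}.
\]
So $\Psi$ is analytic and bounded by $CT^{1/4}$ on the ball of radius $2$. By Cauchy's estimate it is a contraction of the real unit ball for small $T$. Its fixed point satisfies $\sup|v-U|\le CT^{1/4}$, and Lemma \ref{smooth} applies to it, with $\Theta$ the identity. We fix $T$ so small that $v(T)\cdot n>0$ on $\Gamma_c$.

It remains to show that $X(t)$ is injective for $t<T$ close to $T$. Otherwise there are $t_l\uparrow T$ and $x_l\ne\tilde x_l$ with $X(x_l,t_l)=X(\tilde x_l,t_l)$. The maps $X(t)$ are uniformly locally injective, so along a subsequence these points converge to two distinct points with the same image under $\iota$. By Lemma \ref{geo}(a), after a rotation, neighborhoods of these two points are mapped into $\{x_d\le f_-(x',t)\}$ and $\{x_d\ge f_+(x',t)\}$, where $f_-\le f_+$ at time $T$. Since $v(T)\cdot n>0$ at both points, $\pa_t(f_+-f_-)<0$ nearby. So $f_-<f_+$ for $t<T$, a contradiction. We restrict the solution to a short final interval.
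\end{proof}

\subsection{Only analytic splash domains are reached}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{tension}]
Consider a solution that ends in $\iota$. By moving the origin of time we may assume that it is smooth on $[0,T]$, with $T$ as small as we wish. Let $U$ be its final velocity, as a function on $M$. For $x\in\Gamma$ and small $z\in\R^d$, let $h_z(x,t)$ be the small number for which
\[
\iota(x)+(t-T)U(x)+tz+h_z(x,t)n(x)
\]
lies on the sheet of the interface near $x$ at time $t$. For any $h$ put
\[
X=\iota+(t-T)U+tz+E(hn),
\]
with $E$ the harmonic extension. When $h=h_z$ this is a smooth parametrization $X_z$ of the fluid domain. Let $v_z=u\circ X_z$ and $q_z=p\circ X_z$. At $t=0$ these functions do not depend on $z$. They solve $\mathcal F(z,v_z,q_z,h_z)=0$, where
\[
\mathcal F(z,v,q,h)=\Big(\cL_X(v,q)+\big(\nabla vA(v-X_t),0,\sigma H_Xn\big),\ \ (X_t-v)\cdot a^*n\Big).
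\]

We regard $\mathcal F$ as a function of $z$ and of $(v,q,h)-(v_0,q_0,h_0)\in\bX_0\times\mathbb H$, with values in $\bY\times L^2H^{m+3/2}(\Gamma)$. It is analytic near the origin. For the $\bY$ component this follows from Lemma \ref{prod} and \eqref{curv}. In the last component, $a^*n$ is a polynomial in the tangential derivatives of $X$. Both $a^*n$ and $v|_\Gamma$ lie in the algebra $L^2H^{m+3/2}\cap L^\infty H^m$. The only term not covered by this is $h_t\,n\cdot a^*n$. But $n\cdot a^*n$ is the determinant of $n$ and the tangential derivatives of $X$, so it does not contain $\nabla h$. It is a polynomial in $h$, and it lies in $L^\infty H^{m+3/2}$.

Let $\mathcal F'$ be the derivative with respect to $(v,q,h)$ at the origin. Apply it to $(w,\pi,h)$, of norm $\mathcal E$, and put $e=h_t-w\cdot n$. We have $h_0(T)=\pa_th_0(T)=0$. So $X_0-\iota$ and $\pa_tX_0-v_0$ are $O(T)$ in every $C^l(M)$. The last component of $\mathcal F'(w,\pi,h)$ is therefore $e+O(T\mathcal E)$. The $\bY$ component differs from $\cL(w,\pi)-(0,0,\sigma\Delta_\Gamma h\,n)$ by three kinds of terms.
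\begin{itemize}
\item Terms whose coefficients are $O(T)$ in $\bA$. These are $O(T\mathcal E)$.
\item Terms containing $w$ without derivatives, or the variation $\nabla E(hn)$ of $F$. The latter has norm $O(T^{1/2}\mathcal E)$ in $\bA$. These terms are $O(T^{1/2}\mathcal E)$, apart from those in the next item.
\item Terms containing $h_t$. They come from $X_t$ and from the time derivative of $\dv(av)$. They are bounded by $C\|h_t\|_{L^2H^{m+1/2}}\le C\|e\|_{L^2H^{m+3/2}}+CT^{1/2}\mathcal E$.
\end{itemize}
For small $T$, Proposition \ref{lins} gives $\mathcal E\le C\|\mathcal F'(w,\pi,h)\|$. Our spaces are Hilbertian, so $\mathcal F'$ has a left inverse.

Compose $\mathcal F$ with this left inverse and apply the analytic implicit function theorem. The continuous family $(v_z,q_z,h_z)$ must be the unique branch of solutions, so it is analytic in $z$. For fixed $x\in\Gamma$, the map
\[
z\mapsto\iota(x)+Tz+h_z(x,T)n(x),\qquad z\perp n(x),
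\]
is then an analytic parametrization of the final interface near $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nosplat}]
The final domain $\iota$ is analytic. Let $\Gamma_1$ be the set of $x\in\Gamma$ for which a second sheet has the same germ at $\iota(x)$. It is open, and it is closed by analytic continuation. A point has at most two preimages, by Lemma \ref{geo}(a). So if $\Gamma_1\ne\emptyset$, then $\iota(\Gamma_1)$ is a compact embedded hypersurface without boundary. Any of its components separates $\R^d$. The connected set $\iota(M\setminus\Gamma)$ avoids that component and has points on both sides of it, which is impossible. Thus $\Gamma_1=\emptyset$, and $\iota$ is not a splat. If $d=2$, an accumulation point of the contact set would lie in $\iota(\Gamma_1)$.
\end{proof}

\appendix
\section{Proofs of the linear estimates}

We use three classical facts; see \cite{ADN} and \cite[Chapter IV]{BF}. Their proofs combine variational arguments with local estimates, so they hold on $M$.
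\begin{enumerate}
\item[(S1)] Korn's inequality: $\|w\|_{H^1}\le C(\|\Def w\|_{L^2}+\|w\|_{L^2})$.
\item[(S2)] For $(f,g,b)\in L^2\times H^1\times H^{1/2}(\Gamma)$, the problem $w-\Delta w+\nabla\pi=f$, $\dv w=g$, $(\Def w-\pi)n=b$ has a unique variational solution. It lies in $H^2\times H^1$ and is bounded there by the data.
\item[(S3)] If $(w,\pi)\in H^2\times H^1$ and $\dv w=0$, then $\|w\|_{H^2}+\|\nabla\pi\|_{L^2}\le C(\|\Delta w-\nabla\pi\|_{L^2}+\|w\|_{H^{3/2}(\Gamma)})$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{lin}]
Using $Y$ as the coordinate, we may assume $Y=\iota$. Uniformity in $Y$ follows by perturbation and compactness. By Lemma \ref{comm} we may assume $m=0$. Subtracting $\nabla\Delta_D^{-1}g$, we may assume $g=0$.

Extend $f,b$ by zero and take the Laplace transform in time. For $\operatorname{Re}\lambda\ge1$, (S1) and the Lax--Milgram lemma give a divergence free $w\in H^1$ with
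\[
\lambda\int w\cdot\bar\varphi+\frac12\int\Def w:\Def\bar\varphi=\int f\cdot\bar\varphi+\int_\Gamma b\cdot\bar\varphi
\]
for all divergence free $\varphi\in H^1$. Take $\varphi=w$ and use \eqref{trace}. This gives $|\lambda|\,\|w\|_{L^2}\le C(\|f\|_{L^2}+|\lambda|^{1/4}\|b\|_{L^2(\Gamma)})$. By (S2) there is a pressure with
\[
|\lambda|\,\|w\|_{L^2}+\|w\|_{H^2}+\|\pi\|_{H^1}\le C\big(\|f\|_{L^2}+\|b\|_{H^{1/2}(\Gamma)}+|\lambda|^{1/4}\|b\|_{L^2(\Gamma)}\big).
\]
The theorems of Plancherel and Paley--Wiener give a solution that vanishes for $t\le0$, with bounds independent of $T$. The remaining parts of the norm are controlled by $\|w\|_{L^2L^2}\le T\|w_t\|_{L^2L^2}$ and $\pi|_\Gamma=n\cdot((\Def w)n-b)$. Uniqueness follows from the energy identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lins}]
By Lemma \ref{prod}(c), $\|\nabla_\Gamma^2h\|_{\bB}\le C\|h\|_{\mathbb H}$. So commutators with the $Z_i$ are bounded, and by induction it suffices to treat $m=0$. Subtracting a solution given by Theorem \ref{lin}, we may assume that
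\[
w_t=\dv S,\qquad \dv w=0,\qquad Sn=\sigma\Delta_\Gamma h\,n,\qquad h_t-w\cdot n=e,
\]
where $S=\Def w-\pi$. After extension by zero to $t<0$ and a one-sided mollification, everything is smooth in time. Write $\mathcal E=\|(w,\pi,h)\|$ and $\|e\|=\|e\|_{L^2H^{3/2}}$, and let $\langle\cdot,\cdot\rangle$ be the pairing on $\Gamma$.

Test with $w_t$ and integrate by parts in time:
\begin{equation}\label{a1}
\|w_t\|_{L^2L^2}^2\le\sigma\langle\Delta_\Gamma h(T),w(T)\cdot n\rangle-\sigma\int_0^T\langle\Delta_\Gamma h_t,w\cdot n\rangle\le CT^{1/2}\mathcal E^2 .
\end{equation}
Next test with $Z^2w$, where $Z=Z_i$. Since $Z$ is tangent to $\Gamma$,
\[
\int\dv S\cdot Z^2w=\langle Sn,Z^2w\rangle+\int\Big(\frac12|Z\Def w|^2-Z\pi\,Z\dv w\Big)+O(\|S\|_{H^1}\|w\|_{H^1}).
\]
This holds for all smooth $(w,\pi)$, hence on $H^2\times H^1$ by density. The boundary conditions give
\[
\langle Sn,Z^2w\rangle=\frac\sigma2\frac d{dt}\|\nabla_\Gamma Zh\|_{L^2}^2+O\Big(\|h\|_{H^{5/2}}\big(\|e\|_{H^{3/2}}+\|w\|_{H^1}\big)+\|h\|_{H^{3/2}}\|h_t\|_{H^{3/2}}\Big).
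\]
Integrate in time and sum over $i$. Then use \eqref{a1}, (S1) for $Zw$, and the trace theorem. We get
\[
\|w\|^2_{L^2H^{3/2}(\Gamma)}\le C\mathcal E\big(\|e\|+T^{1/4}\mathcal E\big).
\]
By (S3) and \eqref{a1}, the same bound holds for $\|w\|_{L^2H^2}^2+\|\nabla\pi\|_{L^2L^2}^2$. On $\Gamma$ we have $\sigma\Delta_\Gamma h=n\cdot(\Def w)n-\pi$, and the left side has mean zero. This controls $\Delta_\Gamma h$ in $L^2H^{1/2}$. The relation $h_t=w\cdot n+e$ controls $h_t$, so we control $\|h\|_{\mathbb H}$. The same boundary identity then controls $\|\pi\|_{\bB}$. Altogether $\mathcal E^2\le C(\|e\|^2+\mathcal E\|e\|+T^{1/4}\mathcal E^2)$, which gives the result for small $T$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} 17 (1964).
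\bibitem{Ang} S. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh A} 115 (1990).
\bibitem{Beale} J. T. Beale. The initial value problem for the Navier--Stokes equations with a free surface. \emph{Comm. Pure Appl. Math.} 34 (1981).
\bibitem{BF} F. Boyer, P. Fabrie. \emph{Mathematical Tools for the Study of the Incompressible Navier--Stokes Equations and Related Models}. Springer, 2013.
\bibitem{CCFGG12} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, J. G\'omez-Serrano. Finite time singularities for water waves with surface tension. \emph{J. Math. Phys.} 53 (2012).
\bibitem{CCFGG13} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, J. G\'omez-Serrano. Finite time singularities for the free boundary incompressible Euler equations. \emph{Ann. of Math.} 178 (2013).
\bibitem{CCFGG19} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, J. G\'omez-Serrano. Splash singularities for the free boundary Navier--Stokes equations. \emph{Ann. PDE} 5 (2019), article 12.
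\bibitem{CP} D. C\'ordoba, T. Pernas-Casta\~no. Non-splat singularity for the one-phase Muskat problem. arXiv:1409.2483.
\bibitem{CS14} D. Coutand, S. Shkoller. On the finite-time splash and splat singularities for the 3-D free-surface Euler equations. \emph{Comm. Math. Phys.} 325 (2014).
\bibitem{CS19} D. Coutand, S. Shkoller. On the splash singularity for the free-surface of a Navier--Stokes fluid. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 475--503.
\bibitem{DHMT} R. Danchin, M. Hieber, P. B. Mucha, P. Tolksdorf. Free boundary problems via Da Prato--Grisvard theory. arXiv:2011.07918.
\bibitem{DS} S. Daneri, L. Sz\'ekelyhidi. Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 224 (2017).
\bibitem{DMS} E. Di Iorio, P. Marcati, S. Spirito. Splash singularity for a free-boundary incompressible viscoelastic fluid model. arXiv:1806.11089.
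\bibitem{FIL} C. Fefferman, A. D. Ionescu, V. Lie. On the absence of splash singularities in the case of two-fluid interfaces. \emph{Duke Math. J.} 165 (2016).
\bibitem{FT} C. Foias, R. Temam. Gevrey class regularity for the solutions of the Navier--Stokes equations. \emph{J. Funct. Anal.} 87 (1989).
\bibitem{GG} Y. Giga, Z. Gu. On existence of a collapsed bubble with surface tension in viscous incompressible fluid. arXiv:2606.31266.
\bibitem{HY} C. Hao, S. Yang. Splash singularity for the free boundary incompressible viscous MHD. arXiv:2304.06893.
\bibitem{MR} N. Masmoudi, F. Rousset. Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.} 223 (2017).
\bibitem{MN} C. B. Morrey, L. Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. \emph{Comm. Pure Appl. Math.} 10 (1957).
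\bibitem{Nel} E. Nelson. Analytic vectors. \emph{Ann. of Math.} 70 (1959).
\bibitem{PS} J. Pr\"uss, G. Simonett. On the two-phase Navier--Stokes equations with surface tension. \emph{Interfaces Free Bound.} 12 (2010).
\bibitem{Sol} V. A. Solonnikov. Solvability of a problem on the motion of a viscous incompressible fluid bounded by a free surface. \emph{Math. USSR-Izv.} 11 (1977).
\end{thebibliography}

\end{document}
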